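\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\Li}{\mathrm{Li}}
\begin{document}

\title{Bottom-quark energy spectrum in polarized top-quark decay into a charged Higgs boson beyond next-to-leading order, with exact mass dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Models with two Higgs doublets allow the decay $t\to bH^+$, whose chiral structure is reflected in the spin-dependent energy spectrum of $B$ hadrons. The partonic spectrum with a massive bottom quark is known at ${\cal O}(\alpha_s)$. We extend it, for polarized and unpolarized top quarks and with exact dependence on $m_b$ and $m_{H^+}$. We obtain the complete terms of order $\alpha_s^{n+1}n_f^n$ for every $n$, where $n_f$ counts the light flavors, and reduce the $\alpha_s^2n_f$ term below the endpoint to dilogarithms. We also obtain all ${\cal O}(\alpha_s^2)$ plus distributions of full QCD, for every color factor. The all-order result shows that the polarized width has no linear renormalon when short-distance masses are used, and it fixes the linear renormalon of the spectrum for arbitrary masses.
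\end{abstract}

\maketitle

\section{Introduction}

A second Higgs doublet is among the most economical additions to the Standard Model (SM), and supersymmetry requires one \cite{GHK}. Two-Higgs-doublet models (2HDM) contain a charged scalar, and for $m_{H^+}<m_t-m_b$ the top quark can decay through $t\to bH^+$. The top quark keeps its polarization until it decays, so the direction of the bottom quark probes the chirality of the $tbH^+$ coupling.

What is observed is a $B$ hadron. Its distribution in the scaled energy $x_B$ factorizes \cite{Collins},
\begin{equation}\label{fact}
\frac{d\Gamma}{dx_B}=\frac{d\Gamma}{dx}(\mu_F)\otimes D_b^B(\mu_F)+\dots,
\end{equation}
where $x$ is the scaled bottom-quark energy, $D_b^B$ is the fragmentation function (FF), and the dots stand for the fragmentation of other partons.

The integrated polarized width at next-to-leading order (NLO) was given in \cite{Kadeer}. The NLO spectrum was computed for unpolarized top quarks in \cite{MN12}, and for polarized ones with $m_b=0$ in \cite{MA17}. Abbaspour and Moosavi Nejad \cite{AM} obtained the polarized NLO spectrum with $m_b\ne0$ and used it in the general-mass variable-flavor-number (GM-VFN) scheme. Later studies of this channel remained at NLO \cite{later}. At next-to-next-to-leading order (NNLO), the $t\to bH^+$ width is known for $m_b=0$ \cite{Shen}. For the SM decay there are NNLO $B$-hadron spectra with massless coefficient functions \cite{Czakon} and a next-to-leading-logarithmic soft-gluon resummation \cite{CCM}. The polarized SM structure functions have recently been computed at NNLO with $m_b\neq0$ \cite{Chen}, but they are inclusive in the bottom-quark momentum. We know of no result beyond NLO for the massive spectrum of \cite{AM}.

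Here we derive three such results, each exact in the three masses.
\begin{enumerate}
\item All terms of order $\alpha_s^{n+1}n_f^n$, including those proportional to $\delta(1-x)$, are given by Eqs.~(\ref{series}) and (\ref{main}). The case $n=0$ is the result of \cite{AM}. The case $n=1$ is evaluated for $x<1$ in Eq.~(\ref{closed}).
\item All ${\cal O}(\alpha_s^2)$ terms of full QCD that are not integrable at $x=1$ are given by Eq.~(\ref{sing}).
\item The linear renormalon is given by Eqs.~(\ref{linear}) and (\ref{shift}).
\end{enumerate}
This is not a complete NNLO calculation. The $n_f$-independent ${\cal O}(\alpha_s^2)$ terms that are integrable or proportional to $\delta(1-x)$ are not obtained. We use the massive-gluon method of \cite{SV,BB,BBB}, which has been applied to inclusive $b\to c$ distributions \cite{Aquila} and to heavy-quark fragmentation \cite{NW,CG}.

Section~\ref{sec:ang} defines the angular distribution and Sec.~\ref{sec:parton} contains the parton-level calculation. The GM-VFN subtraction is treated in Sec.~\ref{sec:gm} and the endpoint in Sec.~\ref{sec:end}. Section~\ref{sec:size} gives a two-loop check and the size of the new terms, and Sec.~\ref{sec:con} concludes.

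\section{Angular structure of the decay rate}\label{sec:ang}

The vertex is $\bar u_b(a+b\gamma_5)u_t$ with real $a$ and $b$. In units of $g_WV_{tb}/(\sqrt2m_W)$ one has $a+b=m_t\cot\beta$, while $a-b$ is $-m_b\cot\beta$ in the type-I and $m_b\tan\beta$ in the type-II 2HDM. We renormalize both couplings with the same factor,
\begin{equation}\label{scheme}
(a,b)_{\rm bare}=(a,b)\,m_t^{\rm bare}/m_t .
\end{equation}
The bottom mass in the couplings is therefore $m_t\overline m_b(\mu)/\overline m_t(\mu)$, where bars denote $\overline{\rm MS}$ masses. Everywhere else $m_t$ and $m_b$ are pole masses.

We assume $m_b>0$ and $0<m_{H^+}<m_t-m_b$, measure momenta in units of $m_t$, and define
\begin{equation}
y=\frac{m_{H^+}^2}{m_t^2},\quad R=\rho^2=\frac{m_b^2}{m_t^2},\quad S=\frac{1+R-y}{2},\quad Q=\sqrt{S^2-R},\quad Y=\ln\frac{S+Q}{\rho}.
\end{equation}
In the top rest frame $x=E_b/(m_tS)$ ranges from $x_0=\rho/S$ to $1$. We also use
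\begin{equation}
\nu=p_t\cdot p_b=Sx,\quad q=\sqrt{\nu^2-R},\quad \Delta=2S(1-x),\quad s=(p_t-p_b)^2=y+\Delta,\quad A=\nu S-R,
\end{equation}
which satisfy $A^2-q^2Q^2=R\Delta^2/4$.

Let $P$ be the degree of polarization and $\theta_P$ the angle between the top spin $s_t$ and $\vec p_b$. By parity, the $a^2$ and $b^2$ terms are spin independent and the $ab$ term is proportional to $s_t\cdot p_b=-q\cos\theta_P$. Hence
\begin{equation}
\frac{d^2\Gamma}{dx\,d\cos\theta_P}=\frac12\Big[\Gamma^B_{+}f_{+}(x)+\Gamma^B_{-}f_{-}(x)+P\cos\theta_P\,\Gamma^B_0f_0(x)\Big].
\end{equation}
The label $\eta=+1,-1,0$ denotes the scalar, pseudoscalar and polarized parts, and $\Gamma_\eta^B$ are their Born widths. With the choice (\ref{scheme}), the $f_\eta$ do not depend on the model or on $\tan\beta$.

\section{Parton-level results}\label{sec:parton}

\subsection{Born term and dressed gluon line}

The squared Born amplitude is
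\begin{equation}\label{born}
|M_0|^2=2(a^2+b^2)\,p_t\cdot p_b+2(a^2-b^2)\rho+4ab\,s_t\cdot p_b .
\end{equation}
It gives $f_\eta=\delta(1-x)$ and
\begin{equation}
\Gamma_+^B=\frac{m_ta^2}{4\pi}Q(S+\rho),\qquad \Gamma_-^B=\frac{m_tb^2}{4\pi}Q(S-\rho),\qquad \Gamma_0^B=-\frac{m_tab}{2\pi}Q^2 .
\end{equation}
Reference \cite{AM} quotes $\Gamma_0^B$ with the opposite sign, which does not affect $f_0$.

Let $a_s=\alpha_s(\mu)/(4\pi)$ be the $\overline{\rm MS}$ coupling for $n_f$ massless flavors, and let $\beta_0=\frac{11}3C_A-\frac23n_f$. The $\alpha_s^{n+1}n_f^n$ terms come from inserting $n$ quark loops into the gluon line of the NLO graphs. The longitudinal part of that line decouples. The insertions are generated by a factor $(-k^2)^{-u}$, and for $-1<u<0$
\begin{equation}\label{disp}
\frac1{(-k^2)^{1+u}}=-\frac{\sin\pi u}{\pi}\int_0^\infty\frac{d\ell}{\ell^{1+u}}\,\frac1{\ell-k^2}.
\end{equation}
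For an observable that is inclusive in the light quarks, the sum over cuts of the dressed line is the same superposition of NLO results with a massive gluon \cite{BB,BBB}. This applies here because only $p_b$ is measured.

Write the NLO correction to $f_\eta$ for gluon mass $m_t\sqrt\ell$ as $C_Fa_s[v_\eta(\ell)\delta(1-x)+r_\eta(x,\ell)]$, and denote the transform (\ref{disp}) by a tilde. With $B_\eta=\tilde v_\eta\,\delta(1-x)+\tilde r_\eta$,
\begin{equation}\label{series}
f_\eta(x)=\delta(1-x)+C_Fa_s\sum_{n\ge0}(\beta_0a_s)^n\,\partial_u^n\Big[\Big(\frac{e^{5/3}\mu^2}{m_t^2}\Big)^uB_\eta(x,u)\Big]_{u=0}+\dots
\end{equation}
At order $a_s^{n+1}$ the omitted terms contain at most $n_f^{n-1}$.

\subsection{Virtual corrections and counterterms}

The parameter $u$ regulates all divergences, so we work in four dimensions. The renormalized $v_\eta(\ell)$ vanishes at large $\ell$, and its separate pieces are transformed by analytic continuation in $u$.

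Between the spinors, the numerator of the vertex graph is $(a+b\gamma_5)(4S+2\slashed p_t\slashed k+2\slashed k\slashed p_b+4k^2)$. We give the gluon, top and bottom lines the Feynman parameters $1-w$, $wz$ and $w(1-z)$, and shift $k\to k-wp_z$, where
\begin{equation}
p_z=zp_t+(1-z)p_b,\qquad p_z^2=z+(1-z)R-z(1-z)y .
\end{equation}
The Dirac equation turns $\slashed p_t\slashed p_b$ into $2S-\eta\rho$, with $\eta=+1$ for $a$ and $\eta=-1$ for $b$. Set $T_\eta=z+(1-z)R+2S-\eta\rho$. In units of $C_Fa_s$ the two form factors are
\begin{align}
{\cal V}_\eta&=-\int_0^1\!dz\int_0^1\!dw\,w(1-w)^u\Big[\frac{4S-2wT_\eta+4w^2p_z^2}{(w^2p_z^2)^{1+u}}-\frac{8}{u\,(w^2p_z^2)^{u}}\Big]\nonumber\\
&=G\int_0^1\frac{dz}{(p_z^2)^{1+u}}\Big[\frac{2S}u+\frac{2T_\eta}{1-u}+\frac{4(1-2u)}{u(1-u)}\,p_z^2\Big],
\qquad G=\frac{\Gamma(1+u)\Gamma(1-2u)}{\Gamma(1-u)} .
\end{align}
In the same units, the on-shell self-energy gives the relative mass shift
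\begin{equation}\label{dm}
\delta_m=\frac{m-m^{\rm bare}}m=\frac{2}{u\,m^{2u}}\int_0^1dw\,\frac{(1+w)(1-w)^u}{w^{2u}}=\frac{6G}{u(2-u)}\,m^{-2u}.
\end{equation}
The forward matrix element of $\bar\psi\psi$ equals $\partial m/\partial m^{\rm bare}$. At $R=S=1$ one has ${\cal V}_+=6G/u=(2-u)\delta_m$. The wave-function constant is therefore $\delta Z=(1-2u)\delta_m-(2-u)\delta_m=-(1+u)\delta_m$.

Adding both wave-function constants and the counterterm (\ref{scheme}) gives
\begin{equation}\label{virt}
\tilde v_\eta(u)=2{\cal V}_\eta-\frac{6G}{u(2-u)}\big[3+u+(1+u)R^{-u}\big].
\end{equation}
This also holds for $\eta=0$, because the $ab$ term receives ${\cal V}_++{\cal V}_-=2{\cal V}_0$.

\subsection{Real emission}

For a gluon with $k^2=\ell$, let
\begin{equation}
\kappa_i=2p_i\cdot k,\qquad D_b=\kappa_b+\ell,\qquad D_t=\kappa_t-\ell,\qquad \xi=\frac1{D_b}-\frac1{D_t}.
\end{equation}
The Higgs mass-shell condition reads $D_t-D_b=h\equiv\Delta-\ell$. Up to the strong coupling and color matrix, the amplitude is
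\begin{equation}
\bar u_b(J^\mu+\xi\sigma^\mu)(a+b\gamma_5)u_t,\qquad J=\frac{2p_b+k}{D_b}-\frac{2p_t-k}{D_t},\qquad \sigma^\mu=\tfrac12[\gamma^\mu,\slashed k].
\end{equation}
It is orthogonal to $k$, so the polarization sum is $-g_{\mu\nu}$. Using $\sigma_\mu\sigma^\mu=-3\ell$ and $\sigma_\mu\slashed p_b\sigma^\mu=2\kappa_b\slashed k-\ell\slashed p_b$, we find
\begin{gather}
-(J_\mu-\xi\sigma_\mu)(\slashed p_b+\rho)(J^\mu+\xi\sigma^\mu)=\slashed V+\rho W,\nonumber\\
V=-(J^2+\ell\xi^2)\,p_b-\xi\big[2(p_b\cdot J)\,k-\kappa_bJ\big]+2\xi^2\kappa_b\,k,\\
W=-J^2-3\ell\xi^2=\frac{8(\nu+\ell)}{D_bD_t}-\frac{4R+2\ell}{D_b^2}-\frac{4+2\ell}{D_t^2}.\nonumber
\end{gather}
The squared amplitude is thus $4\pi\alpha_sC_F$ times (\ref{born}), with $p_b\to V$ and $\rho\to\rho W$. With $\kappa_b=D_t-\Delta$ and $\kappa_t=D_b+\Delta$, the two projections of $V$ are
\begin{align}
p_t\cdot V&=\nu(W+4\xi)-2\xi\Big(\frac{\kappa_b}{D_t}+\frac{R\kappa_t}{D_b}\Big)+\xi^2\kappa_b\kappa_t=SW+\frac{h^2+2\ell y}{D_bD_t},\nonumber\\
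p_b\cdot V&=RW+\Big(\frac{\ell}{D_b}-\frac{\Delta}{D_t}\Big)^2+2\ell R\,\xi^2 .\label{proj}
\end{align}
Averaging over the azimuth about $\vec p_b$ replaces $s_t\cdot V$ by $(s_t\cdot p_b)(\nu\,p_t\cdot V-p_b\cdot V)/q^2$. The ratio of three- to two-body phase space is $S\,dx\,dD_b/(16\pi^2Q)$. Therefore
\begin{equation}\label{rdef}
r_\pm=\frac{S}{Q(S\pm\rho)}\int dD_b\,(p_t\cdot V\pm\rho W),\qquad r_0=\frac{S}{Q^2q}\int dD_b\,(\nu\,p_t\cdot V-p_b\cdot V).
\end{equation}

Emission is possible for $\ell<\ell_m=(\sqrt s-\sqrt y)^2$. Two-body kinematics in the rest frame of $p_t-p_b$ gives the limits
\begin{equation}
D_b^\pm=\ell+\frac{(\nu-R)(\Delta+\ell)\pm q\Lambda}{s},\qquad D_t^\pm=D_b^\pm+h,\qquad \Lambda=\sqrt{h^2-4y\ell}.
\end{equation}
Their products are
\begin{gather}
sD_b^+D_b^-=N_b=\ell^2+4A\ell+R\Delta^2,\qquad sD_t^+D_t^-=N_t=R\ell^2+4A\ell+\Delta^2,\nonumber\\
sD_b^\pm D_t^\mp=U\pm hq\Lambda,\qquad U=\nu(\Delta^2+\ell^2)+\ell(4A+s\Delta).
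\end{gather}
It follows that $\int dD_b/D_j^2=2q\Lambda/N_j$ for $j=b,t$, and $\int dD_b/(D_bD_t)=L/h$ with $L$ as below. We arrive at
\begin{equation}\label{real}
r_\eta(x,\ell)={\cal P}_\eta\,\frac Lh-q\Lambda\Big(\frac{{\cal P}^b_\eta}{N_b}+\frac{{\cal P}^t_\eta}{N_t}\Big),\qquad L=\ln\frac{U+hq\Lambda}{U-hq\Lambda}.
\end{equation}
The coefficients are polynomials in $\ell$ of degree at most two:
\begin{align}
{\cal P}_\pm&=\frac SQ\Big[8(\nu+\ell)+\frac{h^2+2\ell y}{S\pm\rho}\Big],&
{\cal P}_0&=\frac{S}{Q^2q}\big[8A(\nu+\ell)+\nu(h^2+2\ell y)+2\ell(\Delta+2R)\big],\nonumber\\
{\cal P}^b_\pm&=\frac{4S}Q(2R+\ell),&
{\cal P}^b_0&=\frac{2S}{Q^2q}(2A+\ell)(2R+\ell),\\
{\cal P}^t_\pm&=\frac{4S}Q(2+\ell),&
{\cal P}^t_0&=\frac{2S}{Q^2q}\big[2A(2+\ell)+\Delta^2+2R\ell\big].\nonumber
\end{align}
Since $r_\eta$ vanishes at $\ell_m$, an integration by parts gives a form of the transform that can be expanded about $u=0$,
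\begin{equation}\label{rt}
\tilde r_\eta(x,u)=-\frac{\sin\pi u}{\pi u}\int_0^{\ell_m}d\ell\,\ell^{-u}\,\partial_\ell r_\eta(x,\ell).
\end{equation}

\subsection{The spectrum to all orders}

To combine (\ref{virt}) and (\ref{rt}) we need the limit $x\to1$. Put $\ell=\ell_m\tau$ and note that $\ell_m=\Delta^2/(\sqrt s+\sqrt y)^2$. The quantities $N_j/\Delta^2$, $U/\Delta^2$ and $\Lambda/(\Delta\sqrt{1-\tau})$ are positive and analytic near $\Delta=0$ for $0\le\tau\le1$, and $L$ is odd in $\Lambda$. Thus $\Delta\,r_\eta/\sqrt{1-\tau}$ is analytic there, and
\begin{equation}
\tilde r_\eta=(1-x)^{-1-2u}\big[\Sigma(u)+{\cal O}(1-x)\big].
\end{equation}

At leading power, each of the rates (\ref{rdef}) reduces to
$(S/Q)\int dD_b\,[8S/(\kappa_b\kappa_t)-4R/\kappa_b^2-4/\kappa_t^2]$. We use
\begin{equation}
\frac1{\kappa_b\kappa_t}=\int_0^1\frac{dz}{(2p_z\cdot k)^2},\qquad \int\frac{dD_b}{(2p_z\cdot k)^2}\simeq\frac{2Q\sqrt{\Delta^2-4y\ell}}{p_z^2\Delta^2+4Q^2\ell}.
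\end{equation}
The $\ell$ integral is then of Euler type. We trade $z$ for the rapidity $\chi$ of $p_z$ in the Higgs rest frame, $\sinh^2\chi=Q^2/(yp_z^2)$, so that $dz/p_z^2=-d\chi/Q$. Its end values are given by $\sinh\chi_t=Q/\sqrt y$ and $\chi_b=\chi_t+Y$. With $\Phi(\chi)={}_2F_1(1,-u;\frac32-u;-\sinh^2\chi)$,
\begin{equation}\label{soft}
\Sigma(u)=\frac{4\,\Gamma(\frac32)\,(y/S^2)^u}{\Gamma(1+u)\Gamma(\frac32-u)}\Big[\frac{2S}Q\int_{\chi_t}^{\chi_b}d\chi\,\Phi(\chi)-\Phi(\chi_b)-\Phi(\chi_t)\Big].
\end{equation}
With plus distributions defined on $[x_0,1]$, our main result is
\begin{equation}\label{main}
B_\eta(x,u)=\Big[\tilde v_\eta(u)-\frac{\Sigma(u)}{2u\,(1-x_0)^{2u}}\Big]\delta(1-x)+\Sigma(u)\Big[\frac1{(1-x)^{1+2u}}\Big]_+
+\Big\{\tilde r_\eta(x,u)-\frac{\Sigma(u)}{(1-x)^{1+2u}}\Big\}.
\end{equation}
Equation (\ref{soft}) gives $\Sigma(0)=8(SY/Q-1)$, and the pole of (\ref{virt}) at $u=0$ is $4(SY/Q-1)/u$. The infrared poles cancel and the braces are integrable, so $B_\eta$ is an analytic family of distributions for $|u|<\frac12$. Every term of (\ref{series}) is thereby given by convergent integrals.

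We now set $u=0$. From $\partial_u\Phi|_{u=0}=2\chi\coth\chi-2$ we get
\begin{align}
\Sigma'(0)&=\Sigma(0)\ln\frac y{4S^2}+\frac8Q\big[2SX-(S-R)\chi_b-(1-S)\chi_t\big],\label{sprime}\\
X&\equiv\int_{\chi_t}^{\chi_b}\!d\chi\,\chi\coth\chi=\frac12\Big[\Li_2\Big(\frac{2Q}{S+Q}\Big)+\Li_2(S-Q)-\Li_2(S+Q)+Y^2-Y\ln y\Big].\nonumber
\end{align}
The two forms of $X$ agree because both vanish at $Y=0$ and, at fixed $R$, both have $Y$-derivative $(S-R)(1-S)Y/(Qy)$. The coefficient of $\delta(1-x)$ becomes $c_\eta+\Sigma(0)\ln(1-x_0)$, where
\begin{equation}\label{ceta}
c_\eta=-4+\Big[\frac{2(1-R)}y-1\Big]\ln R+\frac{2Y}Q\Big[\frac{(1-R)^2}y-1-R-2\eta\rho\Big]-\frac{4S}Q(\chi_b\ln R+2X)-\frac{\Sigma'(0)}2 .
\end{equation}
For $x<1$ the polarized spectrum is
\begin{equation}\label{nlo}
r_0(x,0)=\frac4{Q^2q}\Big(\nu\ln\frac{\nu+q}\rho-q\Big)\Big[S^2(1+x)+\frac{2q^2}{1-x}\Big].
\end{equation}
Reference \cite{AM} uses the bottom pole mass in the couplings. By (\ref{dm}), our $a-b$ is that coupling times $1+3C_Fa_s\ln R$. After this conversion, Eqs.~(\ref{ceta}) and (\ref{nlo}) reproduce the polarized NLO spectrum of \cite{AM}, including its $\delta(1-x)$ term.

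\subsection{Closed form of the $\alpha_s^2n_f$ term}

For $x<1$, the $n=1$ term of (\ref{series}) is $C_F\beta_0a_s^2\{[\frac53+\ln(\mu^2/m_t^2)]\,r_\eta(x,0)+{\cal M}[r_\eta]\}$, where
\begin{equation}
{\cal M}[g]=\int_0^{\ell_m}d\ell\,g'(\ell)\ln\ell=\lim_{\epsilon\to0}\Big[-\int_\epsilon^{\ell_m}\frac{d\ell}\ell\,g(\ell)-g(0)\ln\epsilon\Big].
\end{equation}
Partial fractions in (\ref{real}) give
\begin{equation}\label{closed}
{\cal M}[r_\eta]=\frac{{\cal P}_\eta(0)I_0-{\cal P}_\eta(\Delta)I_1}\Delta+\frac{{\cal P}_\eta''}2I_2
-q\sum_{j=b,t}\bigg[\frac{{\cal P}^j_\eta(0)}{N_j(0)}E_0-\sum_{N_j(\ell_*)=0}\frac{{\cal P}^j_\eta(\ell_*)\,E(-\ell_*)}{\ell_*N_j'(\ell_*)}\bigg].
\end{equation}
Arguments and primes refer to $\ell$. The zeros are $\ell_*=-2(A\pm qQ)$ for $j=b$, and these values divided by $R$ for $j=t$. The integrals, all over $0<\ell<\ell_m$, are
\[
I_0={\cal M}[L],\quad I_1=\int\frac{L\,d\ell}h,\quad I_2=\int L\,d\ell,\quad E_0={\cal M}[\Lambda],\quad E(c)=\int\frac{\Lambda\,d\ell}{\ell+c}.
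\]

The substitution $\ell=s+y-2\sqrt{sy}\cosh\vartheta$ evaluates $E(c)$, and $E_0$ is the limit of $-E(c)-\Delta\ln c$ as $c\to0$. With $\Lambda_c=\sqrt{(s+y+c)^2-4sy}$,
\begin{align}
E(c)&=\Lambda_c\ln\frac{\Delta^2+(s+y)c+\Delta\Lambda_c}{2c\sqrt{sy}}-\Delta-\frac{s+y+c}2\ln\frac sy,\nonumber\\
E_0&=\Delta+\frac{s+y}2\ln\frac sy-\Delta\ln\frac{\Delta^2}{\sqrt{sy}}.
\end{align}

For the $I_i$ we parametrize the boundary of phase space, where all three-momenta lie on one line. Let $(t,y/t)$ be the light-cone components of the Higgs momentum, and put $e_\pm=1-\nu\pm q$, $t_+=e_+$ and $t_-=y/e_-$. Then
\begin{equation}
\ell(t)=\frac{e_-}t(t_+-t)(t-t_-),\qquad h(t)=\frac{e_-}t|t-t_c|^2,\qquad t_c=\frac{y+i\sqrt{y\Delta}}{e_-}.
\end{equation}
On this boundary $D_b=(p_t-p_H)^2-R$ vanishes at $t_{1,2}=1-S\pm Q$, and $D_t=1-(p_b+p_H)^2$ vanishes at $t_{3,4}=(S-R\pm Q)/(\nu+q)$. None of these points lies in $[t_-,t_+]$. Hence
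\[
\omega\equiv d\ln\frac{D_b}{D_t}=\sum_{k=1}^4\frac{n_k\,dt}{t-t_k},\qquad n_k=(1,1,-1,-1).
\]
As $t$ runs from $t_-$ to $t_+$, $\ell$ rises from $0$ to $\ell_m$ along $D_b^+$ and returns along $D_b^-$. Thus $\int g(\ell)\,dL=\int_{t_-}^{t_+}g(\ell(t))\,\omega$ for any $g$. Integrating by parts gives $I_0=\int\omega\ln\ell$, $I_1=\int\omega\ln(h/\Delta)$ and $I_2=-\int\omega\,\ell$. With $L_0=2\ln[(\nu+q)/\rho]$, these are
\begin{align}
I_0&={\cal L}(t_+)+{\cal L}(t_-)-{\cal L}(0)-L_0\ln e_-,\qquad I_1=2{\cal L}(t_c)-{\cal L}(0)-L_0\ln\frac{e_-}\Delta,\nonumber\\
I_2&=-\sum_kn_k\Big[\ell(t_k)\ln\frac{t_+-t_k}{t_--t_k}+\frac{e_+y}{t_k}\ln\frac sy\Big],\\
{\cal L}(c)&\equiv\int\omega\ln|t-c|=\sum_kn_k\Big[\ln|t_k-c|\ln|t-t_k|-{\rm Re}\,\Li_2\Big(\frac{t-t_k}{c-t_k}\Big)\Big]_{t=t_-}^{t=t_+}.\nonumber
\end{align}

\section{General-mass variable-flavor-number scheme}\label{sec:gm}

Before $f_\eta$ is inserted into (\ref{fact}), its mass logarithms must be moved into the FF. We show that they are universal at every order of (\ref{series}).

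Let $R\to0$ at fixed $x>0$. Since $L=\ln[(U+hq\Lambda)^2/(N_bN_t)]$, the only singular dependence of (\ref{real}) on $\rho$ comes from the small zero of $N_b$, at $-\ell\simeq\ell_1=R(1-x)^2/x$. In the variable $\ell/\Delta^2$ this holds uniformly up to $x=1$. For all three $\eta$,
\begin{equation}
r_\eta\simeq r_\eta\big|_{R=0}-P_0\ln\Big(1+\frac{\ell_1}\ell\Big)-\big[P_0-4(1-x)\big]\frac{\ell_1}{\ell+\ell_1},\qquad P_0=\frac{2(1+x^2)}{1-x},
\end{equation}
up to terms that vanish as a power of $R$. The transform of the last two terms is
\begin{equation}
{\cal D}(x,u)=\Big(\frac{x}{R(1-x)^2}\Big)^u\Big[\frac{1-u}uP_0+4(1-x)\Big].
\end{equation}
In (\ref{virt}), the terms proportional to $R^{-u}$ come from the bottom wave function and from the region $z\sim R$, where $p_z^2\simeq R+2Sz$. Their sum is
\begin{equation}
GR^{-u}(1+u)\Big[\frac2{u^2(1-u)}-\frac6{u(2-u)}\Big]=-\int_0^1dx\,{\cal D}(x,u).
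\end{equation}
Therefore $B_\eta\to B_\eta|_{R=0}+[{\cal D}]_+$, with a mass-dependent term that is independent of $\eta$ and $y$. It agrees with the process-independent FF of Cacciari and Gardi, Eq.~(35) of \cite{CG}.

Expanding in $u$ and setting $\mu=m_b$ after differentiation, we find
\begin{equation}
\frac{\partial f_\eta}{\partial\ln R}\to-C_Fa_s\big[P_0+\beta_0a_s(P_1+d_1)+\dots\big]_+,
\end{equation}
with $P_1=(\frac53+\ln x)P_0+4(1-x)$ and $d_1=-[1+2\ln(1-x)]P_0$. Here $P_1$ reproduces the $n_f$ part of the two-loop splitting function \cite{CFP}, and $d_1$ is the one-loop perturbative FF \cite{MeleNason}.

This is the mass dependence that the evolution equation dictates for the $\overline{\rm MS}$ perturbative FF $d_{b\to b}$, whose two-loop term is given in \cite{MM}. The one-loop terms contain no $n_f$. The $\alpha_s^2n_f$ term of the GM-VFN coefficient in (\ref{fact}) is therefore that of $f_\eta-d_{b\to b}(\mu_F)$. It is finite as $m_b\to0$ and retains all powers of $m_b/m_t$.

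\section{The endpoint region}\label{sec:end}

\subsection{Singular terms in full QCD}

We use the soft factorization theorem for massive quarks \cite{KR,LOS}, which was applied to the energy spectrum in neutral Higgs decay in \cite{Gaggero}. At fixed masses it states that, order by order and up to powers of $1/N$ times logarithms,
\begin{equation}\label{sf}
\int dx\,x^{N-1}f_\eta={\cal H}_\eta(\mu)\,{\cal S}\big(a_s(\mu),N\mu/m_t\big),\qquad \frac{d\ln{\cal S}}{d\ln\mu}=-(\gamma_1a_s+\gamma_2a_s^2+\dots).
\end{equation}
Here ${\cal S}$ describes radiation from Wilson lines along $p_t$ and $p_b$ and does not depend on $\eta$. Heavy-quark loops enter only ${\cal H}_\eta$. The anomalous dimension is twice that of a cusp of angle $Y$, with \cite{KR,Kidonakis}
\begin{align}
\gamma_1&=8C_F(Y\coth Y-1),\qquad \gamma_2=\Big[\frac53\beta_0+\Big(\frac43-2\zeta_2\Big)C_A\Big]\gamma_1+16\,C_FC_A\,\Omega,\nonumber\\
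\Omega&=1+\zeta_2+Y^2-\coth Y\Big[\zeta_2Y+Y^2+\frac{Y^3}3+\Li_2(1-e^{-2Y})\Big]\\
&\quad+\coth^2Y\Big[\zeta_2Y-\zeta_3+\frac{Y^3}3+Y\Li_2(e^{-2Y})+\Li_3(e^{-2Y})\Big].\nonumber
\end{align}

Evolve ${\cal S}$ from $\mu_s=m_te^{-\gamma_E}/N$, where it equals $1+\sigma_1a_s(\mu_s)+\dots$ with an $n_f$-independent constant $\sigma_1$. The running of this boundary value contributes $2\beta_0\sigma_1a_s^2\ln N$. The moments (\ref{sf}) can therefore be written as
\begin{equation}\label{resum}
g_\eta\exp\int_0^1dx\,\frac{x^{N-1}-1}{1-x}\big[\gamma_1a_x+(\gamma_2-2\beta_0\sigma_1)a_x^2+\dots\big],\qquad a_x=a_s\big((1-x)m_t\big),
\end{equation}
with $g_\eta$ independent of $N$.

Two constants are specific to our decay, and (\ref{main}) fixes both. At order $a_s$ it gives $g_\eta=1+C_Fc_\eta a_s$. Its $n_fa_s^2/(1-x)$ term gives $-2\sigma_1=C_F\Sigma'(0)$. The convolution of $[1/(1-x)]_+$ with itself has the singular part $2\ln(1-x)/(1-x)$. At $\mu=m_t$ the complete coefficient of $a_s^2$ in $f_\eta$ is thus
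\begin{equation}\label{sing}
f_\eta^{(2)}(x)=\gamma_1(\gamma_1-2\beta_0)\Big[\frac{\ln(1-x)}{1-x}\Big]_++\big[\gamma_2+\beta_0C_F\Sigma'(0)+\gamma_1C_Fc_\eta\big]\Big[\frac1{1-x}\Big]_+ ,
\end{equation}
up to $\delta(1-x)$ and integrable terms. The constants are given in (\ref{sprime}) and (\ref{ceta}). With two-loop running, (\ref{resum}) fixes the two highest plus distributions at every order.

\subsection{Linear power correction}

We return to the series (\ref{series}) and integrate it against a smooth function $\varphi(x)$. A term $F\sqrt\ell$ in the massive-gluon result corresponds to a pole $-2F/[\pi(1-2u)]$ of the transform. This linear renormalon signals a correction of order $\Lambda_{\rm QCD}$.

For the virtual part we use $G\simeq1/[2(1-2u)]$ and
\begin{equation}\label{zint}
\int_0^1\frac{z\,dz}{(p_z^2)^{3/2}}=\rho\int_0^1\frac{(1-z)\,dz}{(p_z^2)^{3/2}}=\frac1{p_t\cdot p_b+\rho}.
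\end{equation}
Equation (\ref{virt}) then gives the linear term
\begin{equation}\label{linv}
\pi\sqrt\ell\,\Big[4-\frac{3(1+\rho)}\rho+\frac{2(2+\eta)(1+\rho)}{S+\rho}\Big]\varphi(1).
\end{equation}

For the real part we expand in soft $k\sim\sqrt\ell$, as in \cite{Makarov}, using
\[
\int dD_b=\frac{4q}\pi\int\frac{d^3k}{2k^0}\,\delta(\Delta-\kappa_t+\kappa_b+\ell).
\]
By scaling, a term in $\sqrt\ell$ comes only from integrands of degree $-1$. The terms of (\ref{proj}) outside $W$ have degree at least zero, and $A/(qQ)=1+{\cal O}(\Delta^2)$. All three rates (\ref{rdef}) may therefore be replaced by $(S/Q)\int dD_b\,W$. The integrand of degree $-1$ is $\delta(\Delta)W_{-1}-\delta'(\Delta)(\kappa_t-\kappa_b)W_{-2}$, where
\[
W_{-2}=\frac{8\nu}{\kappa_b\kappa_t}-\frac{4R}{\kappa_b^2}-\frac4{\kappa_t^2},\qquad W_{-1}=8\ell\Big[\frac R{\kappa_b^3}-\frac1{\kappa_t^3}+\frac{\nu(\kappa_b-\kappa_t)}{\kappa_b^2\kappa_t^2}\Big].
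\]
Let $\langle g\rangle$ be the coefficient of $\sqrt\ell$ in $\int d^3k\,g/(2k^0)$. In the rest frame of a timelike $p$ one finds $\langle1/(2p\cdot k)\rangle=-\pi^2/(2\sqrt{p^2})$ and $\langle\ell/(2p\cdot k)^3\rangle=\pi^2/[16(p^2)^{3/2}]$. Differentiating the first in $p$ and combining the second with (\ref{zint}) gives
\[
\langle(\kappa_t-\kappa_b)W_{-2}\rangle=-2\pi^2\,\frac{1-\rho}\rho\,(\nu-\rho),\qquad \langle W_{-1}\rangle=-\frac{\pi^2}2\,\frac{1-\rho}\rho\,\frac{\nu-\rho}{\nu+\rho}.
\]
The $x$ integral then yields $\pi\sqrt\ell\,(1/\rho-1)[3\varphi(1)+2(1-\rho/S)\varphi'(1)]$. We add (\ref{linv}) and set $\varepsilon=2\pi C_Fa_sm_t\sqrt\ell$. The linear term of $\int dx\,\varphi f_\eta$ is
\begin{equation}\label{linear}
\frac{\varepsilon}{m_t}\bigg\{\Big[\frac{(2+\eta)(1+\rho)}{S+\rho}-1\Big]\varphi(1)+\frac{(1-\rho)(S-\rho)}{\rho S}\,\varphi'(1)\bigg\}.
\end{equation}

By (\ref{dm}), each pole mass contains the linear term $-\varepsilon$ relative to a short-distance mass. At fixed $\overline{\rm MS}$ Yukawa couplings,
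\[
\Gamma^B_\eta\propto m_t^{-1}\big[(m_t+m_b)^2-m_{H^+}^2\big]^{1+\eta/2}\big[(m_t-m_b)^2-m_{H^+}^2\big]^{1-\eta/2}.
\]
The square bracket in (\ref{linear}) equals $m_t(\partial_{m_t}+\partial_{m_b})\ln\Gamma_\eta^B$, so it cancels when the pole masses are eliminated. For $\eta=\pm1$ this is the known cancellation in total widths \cite{BSUV}, which checks the mass dependence of our result at $u=\frac12$. For $\eta=0$ it shows that the spin asymmetry about the direction of the massive bottom quark is also free of a linear renormalon.

The $\varphi'$ term shifts the bottom energy by $\varepsilon(1-\rho)(S/\rho-1)$. Eliminating the pole masses from $E_b^{\max}=m_tS$ adds $-\varepsilon(1+\rho-S)$. The entire linear renormalon is thus the shift
\begin{equation}\label{shift}
\frac{\delta E_b}{E_b^{\max}}=\varepsilon\Big(\frac1{m_b}-\frac2{E_b^{\max}}\Big),
\end{equation}
independent of the spin and the couplings. The first term is the familiar $\Lambda_{\rm QCD}/m_b$ ambiguity that the FF absorbs \cite{NW}. The second depends on $m_{H^+}$, so no process-independent FF can absorb it.

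\section{Size of the corrections}\label{sec:size}

For $R=y=0$ the integrated widths can be obtained in closed form. Equation (\ref{virt}), continued from $u<0$, gives
\begin{align}
\tilde v_\eta&=G\Big[-\frac2{u^2}+\frac{4(1-2u)}{u(1-u)^2}-\frac{6(3+u)}{u(2-u)}\Big]\nonumber\\
&=-\frac2{u^2}-\frac5u-\frac{15}2-4\zeta_2-u\Big(\frac{31}4+10\zeta_2+4\zeta_3\Big)+\dots\label{v00}
\end{align}
In the real part set $D_b=w$, $\ell=w\tau$ and $g=(1-w)(1-\tau)$, and integrate $2p_t\cdot V$ over $1-g<D_t<1$:
\[
\int\frac{dx\,d\ell}{\ell^{1+u}}\,r_\pm=-\int_0^1\!\!\int_0^1\frac{dw\,d\tau}{w^u\tau^{1+u}}\Big[(3+\tau)(1-\tau)\frac{1-w^2}w+\frac{(4+2w\tau)g}{1-g}+\Big(\frac4w+4+4\tau+2w\Big)\ln(1-g)\Big].
\]
Expanding in $g$ produces Beta functions, which are rational multiples of $p_n=\prod_{j=1}^nj/(j-u)$. The only sum that diverges at $u=0$ is fixed by telescoping $p_n^2-p_{n-1}^2$:
\[
\sum_{n\ge1}\frac{p_n^2}n=-\frac1{2u}+\frac u2\sum_{n\ge1}\frac{p_n^2}{n^2}.
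\]
The other sums can be expanded termwise. Through ${\cal O}(u^0)$ the three terms contribute
\[
-\frac3{u^2}-\frac4u-\frac{17}4,\qquad -\frac2{u^2}-\frac4u-1-4\zeta_2,\qquad -\frac2{u^3}+\frac{4\zeta_2-9}{2u}+\frac12-9\zeta_2+8\zeta_3 .
\]
Multiplying by $-\sin(\pi u)/\pi$ and adding (\ref{v00}) gives $\int dx\,B_\pm=5-8\zeta_2-u(3+2\zeta_2+12\zeta_3)+\dots$ At $\mu=m_t$,
\begin{equation}\label{unpol}
\int dx\,f_\pm=1+C_Fa_s\Big[5-8\zeta_2+\beta_0a_s\Big(\frac{16}3-\frac{46}3\zeta_2-12\zeta_3\Big)\Big]+\dots
\end{equation}
By the equivalence theorem this must match $t\to bW^+$ at $m_W=m_b=0$. The known light-flavor term of that width is $(\alpha_s/\pi)^2\frac12C_Fn_f(-\frac49+\frac{23}{108}\pi^2+\zeta_3)$ \cite{Blokland}, in exact agreement with (\ref{unpol}).

For the polarized width the virtual part is the same. Now $\Delta=\ell_m=1-x$ and $L=\ln[(x+\ell)(\Delta^2+x\ell)/\ell]$, and (\ref{real}) gives
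\[
r_0-r_\pm=\frac{8\ell\Delta}{xh}L-4h\Big[\frac\ell{\ell+x}+\frac{\Delta^2}{\Delta^2+x\ell}\Big].
\]
At $\ell=0$ this integrates over $x$ to $-2$. Using $\int d\ell\,L/h=\zeta_2-\Li_2(x)-\Li_2(\Delta)=\ln x\ln\Delta$, we find
\[
{\cal M}[r_0-r_\pm]=-\frac{8\Delta}x\ln x\ln\Delta-4\ln x-4\Delta+\frac{4\Delta(1+x)}x\ln\Delta ,
\]
whose integral is $21-12\zeta_2-8\zeta_3$. Hence
\begin{equation}\label{pol}
\int dx\,f_0=1+C_Fa_s\Big[3-8\zeta_2+\beta_0a_s\Big(23-\frac{82}3\zeta_2-20\zeta_3\Big)\Big]+\dots
\end{equation}

The brackets in (\ref{unpol}) and (\ref{pol}) are $-8.2-34.3\,\beta_0a_s$ and $-10.2-46.0\,\beta_0a_s$. Only the $n_f$ part of $\beta_0$ is exact here, and keeping the full $\beta_0$ is the customary estimate of the second-order term \cite{BB}. With $\beta_0a_s\approx0.07$, this estimate enlarges the NLO correction by about $30\%$ for the polarized width and by about $40\%$ for the spin asymmetry.

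\section{Conclusions}\label{sec:con}

We have taken the massive bottom-quark spectrum in $t(\uparrow)\to bH^+$ beyond the NLO result of \cite{AM}. Equation (\ref{main}) gives the leading light-flavor term at every order in $\alpha_s$, and Eq.~(\ref{sing}) gives all NNLO plus distributions with full color dependence. Both hold for any 2HDM type and any $\tan\beta$, without expansion in $m_b/m_t$. Within the all-order series the mass singularities are universal, the polarized width has no linear renormalon in terms of short-distance masses, and the linear renormalon of the spectrum is the shift (\ref{shift}).

The calculation reproduces four independent results: the NLO spectrum, the all-order perturbative FF, the renormalon cancellation in total widths, and the two-loop light-flavor term of the top width. A complete NNLO prediction still needs the $n_f$-independent integrable and $\delta(1-x)$ terms, together with the other fragmentation channels in (\ref{fact}).

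\end{document}
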